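# Finite Linear and Unitary Groups Extended by a Graph Automorphism: The Character Tables in Odd Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ and every odd $q$, we determine the extensions of the stable irreducible characters of $\mathrm{GL}_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$ and all intermediate groups to the coset of a graph automorphism. The main theorem writes them as explicit combinations of Deligne–Lusztig inductions of cuspidal functions. Shu, building on work of Waldspurger, obtained such a formula for $\mathrm{GL}_n(q)$ with $q>n$. Our proof uses the Mackey formula, congruences modulo 2 and the Weil representation in place of character sheaves. As an application, we prove a conjecture of Gow and Vinroot for odd $q$.

## Introduction

### General Notations

Let $q$ be an odd prime power, $\mathbb F$ an algebraic closure of $\mathbb F_q$, and $\epsilon=\pm1$. Put $\mathbf G_n=\mathrm{GL}_n(\mathbb F)$, let $\sigma$ be the transpose-inverse automorphism, and put $\mathbf D_n=\mathbf G_n\sigma\subset\mathbf G_n\rtimes\langle\sigma\rangle$. The Frobenius $F$ is the standard one, $F_q$, if $\epsilon=1$, and is $\sigma F_q$ if $\epsilon=-1$. It fixes the element $\sigma$. Fixed points are denoted by light-face letters, so that $G_n=\mathrm{GL}_n^\epsilon(q)$. The group $Z=G_1$ is cyclic of order $q-\epsilon$, and $\eta$ is its character of order 2. Characters of $Z$ multiply functions on $G_n$ and $D_n$ through the determinant.

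We write $\det(g\sigma)=\det g$, $g\sigma\oplus h\sigma=(g\oplus h)\sigma$ and $g\sigma\otimes h\sigma=(g\otimes h)\sigma$. We call $x=g\sigma$ symmetric or alternating if $g$ is so, that is, if $x^2=1$ or $x^2=-1$. The alternating elements of $D_n$ form one $G_n$-class, and their Pfaffians lie in $Z$.

We identify $\bar{\mathbb Q}_\ell$ with $\mathbb C$. The symbol $\equiv$ denotes congruence modulo a fixed maximal ideal above 2 in the ring of algebraic integers. If $\psi$ is a character of a finite group and $s$ is a 2-element commuting with $u$, then
$$\psi(su)\equiv\psi(u).\tag{0.1}$$

### Irreducible Characters of $G_n$

Let $\Xi$ be the direct limit of the groups $\operatorname{Irr}(\mathbf G_1^{F^r})$ along the norm maps. It does not depend on $\epsilon$. The Frobenius acts on it by $\xi\mapsto\xi^{\epsilon q}$, and $\Xi^F=\operatorname{Irr}(Z)$. A *label* of size $n$ is an $F$-invariant map $\boldsymbol\lambda$ from $\Xi$ to partitions with $\sum_\xi|\boldsymbol\lambda(\xi)|=n$. By [Gr] and [LS], these labels index the irreducible characters $\chi_{\boldsymbol\lambda}$ of $G_n$. The trivial character has $\boldsymbol\lambda(1)=(n)$.

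### Clifford Theory

To reach $\mathrm{SL}_n^\epsilon(q)$ we need more than the $\sigma$-stable characters. Given $\omega\in\operatorname{Irr}(Z)$, call $\chi\in\operatorname{Irr}(G_n)$ *$\omega$-stable* if $\chi=\omega\cdot(\chi\circ\sigma)$. If $\varrho$ affords $\chi$, there is then an operator $E$, unique up to sign, with
$$E^2=1,\qquad E\varrho(g)E^{-1}=\omega(\det g)\varrho(\sigma(g)).$$
Put $\tilde\chi(g\sigma)=\tilde\chi^\omega(g\sigma)=\operatorname{Tr}(\varrho(g)E)$. For $\omega=1$, the functions $\pm\tilde\chi$ are the two extensions of $\chi$ to $D_n$.

If $\alpha\in\operatorname{Irr}(Z)$, then $\alpha\chi$ is $\alpha^2\omega$-stable, with function $\alpha\tilde\chi$. Except in Theorem B, we therefore assume that $\omega=1$ or $\omega(-1)=-1$. Put $\iota=1$ in the first case and $\iota=\sqrt{-1}$ in the second. Let $\Sigma$ be the set of $x\in D_n$, for any $n$, whose semi-simple part $x_s$ is alternating. Define
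$$\pi(x)=\iota^{n/2}\,\omega(\operatorname{Pf}x_s)\qquad(x\in\Sigma\cap D_n).$$

### Known Results

Feit [Fe] extended the cuspidal characters of $\mathrm{GL}_n(q)$. Digne and Michel [DM] defined Deligne–Lusztig induction for non-connected groups and found the uniform extensions of unipotent characters for both values of $\epsilon$. Waldspurger [Wa] identified the extensions of the quadratic-unipotent characters of $\mathrm{GL}_n(q)$ with characteristic functions of character sheaves. From this, Shu [Sh] deduced a formula for every $\tilde\chi$ under the hypotheses
$$\epsilon=1,\qquad\omega=1,\qquad q\text{ odd},\qquad q>n.$$
For unitary groups, Gow and Vinroot [GV] computed values on particular classes and conjectured a relation with the linear table. We remove all of Shu's hypotheses except that $q$ be odd.

### Tori and Cuspidal Functions

Let $\Gamma=\langle F\rangle\times\langle *\rangle\cong\mathbb Z\times\mathbb Z/2$ act on $\Xi$, with $\xi^*=\omega\xi^{-1}$. Then $\chi_{\boldsymbol\lambda}$ is $\omega$-stable exactly when $\boldsymbol\lambda$ is constant on each $\Gamma$-orbit $O$, and we call such labels stable. An orbit is *special* if it consists of square roots of $\omega$, and *generic* otherwise. For $\omega=1$ the special orbits are $\{1\}$ and $\{\eta\}$. For $\omega\neq1$ there is one special orbit, with two elements.

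A *datum* is a finite $\Gamma$-set $I$ on which $*$ acts freely, together with a $\Gamma$-map $i\mapsto\xi_i$ to $\Xi$. Embed $\mathbf T_I=(\mathbb F^\times)^I$ as an $F$-stable maximal torus of $\mathbf G_{|I|}$, with $F(y)_i=y_{Fi}^{\epsilon q}$. Put
$$\theta_I(y)=\prod_{i\in I/F}\xi_i(y_i),\qquad\mathbf A_I=\{y\mid y_{i^*}=y_i^{-1}\},\qquad\mathbf T_I^1=C_{\mathbf D_{|I|}}(\mathbf A_I).$$
Define $\tilde\theta_I$ on $T_I^1$ by $\tilde\theta_I(yt)=\theta_I(y)\pi(t)$, for $y\in T_I$ and $t\in T_I^1$ alternating.

For each $k\ge1$, there is one transitive datum $I(O,k)$ with $k|O|$ elements over a generic orbit $O$. Over a special orbit there are two with $2k|O|$ elements. We denote them by $I(O,k,e)$, where $e=\pm1$ and $|A_I|=q^{k|O|}-e$. These definitions are justified in §3.2.

For $r\ge1$, choose $x_r=su\in D_r$ with $s$ symmetric if $r$ is odd and alternating if $r$ is even, and with $u$ regular unipotent in the centraliser of $s$. Let $\delta_a=(a,a-1,\dots,1)$. Given $a,b\ge0$, let $S=S(a,b)$ be the set of parts of $\delta_a+\delta_b$, and put $m=|\delta_a|+|\delta_b|$. The elements
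$$x(z)=\bigoplus_{r\in S}z_rx_r,\qquad z\in(Z/Z^2)^S,$$
represent the $G_m$-classes in one $\mathbf G_m$-class. Let $d=d(a,b)$ be the dimension of their centralisers. Define a class function on $D_m$, supported on these classes, by
$$\phi_{a,b}(x(z))=(\epsilon q)^{d/2}\prod_{r\in S}\eta(z_r)^{\lfloor r/2\rfloor+r\max(a+1,b)}.\tag{0.2}$$
The choices made affect only its overall sign.

### Extensions of Stable Characters

Let $\boldsymbol\lambda$ be a stable label. For special $O$, let $\delta_{a_O}$ be the 2-core of $\boldsymbol\lambda(O)$ and $(\alpha_O,\beta_O)$ its 2-quotient. We order quotients so that $\delta_a+(2)$ has quotient $((1),\varnothing)$.

- If $\omega=1$, put $(a,b)=(a_{\{1\}},a_{\{\eta\}})$ and $\phi=\phi_{a,b}$.
- If $\omega\ne1$, put $a=b=a_O$ and $\phi=\pi\phi_{a,a}$.

Let $\mathfrak W_N$ be the group of signed permutations of $N$ letters, and put
$$W=\prod_{O\text{ generic}}\mathfrak S_{|\boldsymbol\lambda(O)|}\times\prod_{O\text{ special}}\mathfrak W_{|\alpha_O|+|\beta_O|}.$$
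Let $\varphi\in\operatorname{Irr}(W)$ have the factor indexed by $\boldsymbol\lambda(O)$ at a generic orbit. At a special orbit, take the factor indexed by $(\alpha_O,\beta_O)$ if $m-a_O$ is even, and by $(\beta_O,\alpha_O)$ if it is odd (see (1.1)). For $w\in W$, let $I_w$ be the disjoint union of one $I(O,k)$ for each $k$-cycle at a generic orbit, and one $I(O,k,e)$ for each $k$-cycle of sign $e$ at a special orbit.

**Main Theorem.** *For every odd $q$, every $n$, both values of $\epsilon$ and every $\omega$-stable character $\chi_{\boldsymbol\lambda}$ of $G_n$,*
$$\tilde\chi_{\boldsymbol\lambda}=\pm\frac1{|W|}\sum_{w\in W}\varphi(w)\,R^{\mathbf D_n}_{\mathbf T^1_{I_w}\oplus\mathbf D_m}\big(\tilde\theta_{I_w}\boxtimes\phi\big).$$

The sign is the one already present in the definition of $\tilde\chi$. The theorem also covers the other exterior involutions used in [Sh]. Indeed, if $\sigma'$ acts as conjugation by $x\in D_n$ with $x^2=\pm1$, then a $\sigma$-stable $\chi$ extends to $G_n\sigma'$ by $g\sigma'\mapsto(\chi(x^2)/\chi(1))^{1/2}\tilde\chi(gx)$.

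### Special Linear and Special Unitary Groups

A subgroup of $G_n\rtimes\langle\sigma\rangle$ that contains $\mathrm{SL}_n^\epsilon(q)$ and meets $D_n$ has the form $H\sqcup Hx$, with $\mathrm{SL}_n^\epsilon(q)\le H\le G_n$ and $x\in D_n$.

**Theorem B.** *Let $\psi\in\operatorname{Irr}(H)$ be fixed by $x$. Let $\chi=\chi_{\boldsymbol\lambda}$ lie over $\psi$, and let $r$ be the number of constituents of $\chi|_H$. There exist $\omega,\tau\in\operatorname{Irr}(G_n/H)$ such that $\chi$ is $\omega$-stable, $\tau\chi=\chi$, and $\tau$ has order $r$. Put $\omega_i=\omega\tau^i$ and*
$$f_i=\omega_i(\det x)^{-1/2}\,\tilde\chi^{\omega_i}|_{Hx}\qquad(i=0,1).$$

1. *If $r$ is odd, the extensions of $\psi$ to $Hx$ are $\pm f_0$.*
2. *If $r$ is even, $Hx$ contains an element $su$ with alternating semi-simple part $s$ and unipotent part $u$ of Jordan type $\sum_\xi\boldsymbol\lambda(\xi)$. Exactly one of the two functions $f=\frac12(f_0\pm f_1)$ satisfies $f(su)\equiv\psi(u)$. The extensions of $\psi$ to $Hx$ are $\pm f$.*

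By passing to central quotients, this covers the graph cosets of all almost simple groups generated over $\mathrm{PSL}_n^\epsilon(q)$ by diagonal and graph automorphisms.

### Comparison of the Linear and Unitary Tables

Take $\omega=1$ and indicate $\epsilon$ by a superscript. The stable labels are the same for both signs. Shintani descent gives a bijection $x\mapsto x'$ from the classes of $D_n^+$ to those of $D_n^-$.

**Theorem C.** *For each stable label, $\tilde\chi^-_{\boldsymbol\lambda}(x')=\pm(\sqrt{-1})^{d}\,\tilde\chi^+_{\boldsymbol\lambda}(x)$, with a sign independent of $x$. The Frobenius–Schur indicator of $\chi^-_{\boldsymbol\lambda}$ is $(-1)^d$.*

Thus one table is obtained from the other by replacing $\sqrt q$ with $\sqrt{-q}$ in (0.2). This proves, for odd $q$, the conjecture in the introduction of [GV].

We do not treat even $q$ or field automorphisms. As in [Sh], numerical evaluation of the formula requires the Green functions of classical groups, through (3.2).

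### Organisation of the Article

Section 1 proves a rigidity property of the Murnaghan–Nakayama rule, and Section 2 recalls facts about $G_n$. Section 3 shows that induction on $D_n$ obeys this rule up to unknown signs. Section 4 identifies the cuspidal functions, and Section 5 determines the signs. The three theorems are proved in Section 6, and Section 7 gives examples.

Several ideas have precedents. Hook formulas for induction in connected classical groups are due to Asai [As]. The argument of §5.1 is that of [Gr] and [LS]. The decomposition of the Weil representation for linear and unitary pairs is found in [Sr] and [AMR], and its use to pass from one cuspidal character to the next in [AM]. We do not use the theorems of [Wa] or [Sh].

## 1. Partitions

### 1.1. Ribbons and 2-Quotients

Let $\Lambda$ be the real algebra of symmetric functions, with the notation of [Mac]. A $k$-ribbon is a connected skew diagram with $k$ boxes and no $2\times2$ square. By the Murnaghan–Nakayama rule, $\langle p_ks_\mu,s_\lambda\rangle$ is $\pm1$ if $\lambda/\mu$ is a $k$-ribbon, and is $0$ otherwise.

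Adding a $2k$-ribbon to a partition amounts to adding a $k$-ribbon to one component of its 2-quotient. With our ordering, $\delta_a+(2k)$ has quotient $((k),\varnothing)$, and $\delta_a\cup(1^{2k})$ has quotient $(\varnothing,(1^k))$.

In $\Lambda\otimes\Lambda$, write $p_k^0=p_k\otimes1$, $p_k^1=1\otimes p_k$ and $s_{(\alpha,\beta)}=s_\alpha\otimes s_\beta$. The irreducible characters of $\mathfrak W_N$ are indexed so that
$$s_{(\alpha,\beta)}=\frac1{|\mathfrak W_N|}\sum_w\varphi^{(\alpha,\beta)}(w)\prod_{(k,e)}(p_k^0+ep_k^1),\tag{1.1}$$
where $(k,e)$ runs over the lengths and signs of the cycles of $w$.

### 1.2. A Rigidity Lemma

**Lemma 1.1.** *Let $(v_\lambda)$ be an orthonormal basis of $\Lambda\otimes\Lambda$ indexed by pairs of partitions, with $v_\lambda$ homogeneous of degree $|\lambda|$. Suppose that, for all $k$ and $e$, the number $\langle(p_k^0+ep_k^1)v_\mu,v_\lambda\rangle$ is $\pm1$ if $\lambda/\mu$ is a $k$-ribbon in one component, and is $0$ otherwise. Then some algebra automorphism, acting on each pair $(p_k^0,p_k^1)$ by a signed permutation, sends every $v_\lambda$ to $\pm s_\lambda$.*

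*Proof.* Such automorphisms preserve the hypothesis. We proceed by degree, and assume that $v_\mu=s_\mu$ for $|\mu|<N$. Let $U$ be the isometry of the degree $N$ part with $Uv_\lambda=s_\lambda$. If $\lambda/\mu$ is a $k$-ribbon, the vector $c(\lambda,\mu)=(\langle p_k^is_\mu,v_\lambda\rangle)_{i=0,1}$ is $(\pm1,0)$ or $(0,\pm1)$. Let $c_0(\lambda,\mu)$ be the corresponding vector for $s_\lambda$.

*Step 1. If $N\ge2$, the signs of the $v_\lambda$ can be chosen so that $U$ fixes every $p_1^is_\mu$.* Suppose that $\mu\neq\mu'$ are each obtained from $\lambda$ by deleting a box. Then $\lambda$ is the only pair of size $N$ containing both. Expanding $\langle p_1^is_\mu,p_1^js_{\mu'}\rangle$ in the two bases gives
$$c(\lambda,\mu)\otimes c(\lambda,\mu')=c_0(\lambda,\mu)\otimes c_0(\lambda,\mu').$$
So we may arrange that $c=c_0$ for $k=1$ whenever $\lambda$ has at least two corners.

If $\lambda$ has one corner, say in the first component, let $\mu=(\alpha,\varnothing)$ be obtained by deleting it. The unit vector $p_1^1s_\mu$ already has coefficient 1 on $v_{(\alpha,(1))}$, so it is orthogonal to $v_\lambda$. A choice of sign again gives $c=c_0$.

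*Step 2. $U$ fixes $p_k^is_\mu$ for $2\le k<N$.* Suppose that $y=U(p_k^is_\mu)-p_k^is_\mu$ is non-zero. It is a combination of the $s_\lambda$ with $\lambda/\mu$ a $k$-ribbon. By Step 1, it is orthogonal to every $p_1^js_\nu$. Hence, if $\lambda$ occurs in $y$ and $B$ is a corner of $\lambda$, another $\lambda'$ occurring in $y$ contains $\lambda\setminus B$. Since $\lambda\cap\lambda'\supset\mu$, every corner of $\lambda$ lies in $\lambda/\mu$.

A ribbon added to $\mu$ is determined by its component and its interval of contents. The ribbons $\lambda/\mu$ and $\lambda'/\mu$ share $k-1\ge1$ boxes, so their intervals differ by a shift of one. Choose $\lambda$ with the highest interval. Then $B$ must be the box of highest content in $\lambda/\mu$. Thus $\lambda$ has one corner. It is a rectangle, with $r$ rows say, and $\lambda/\mu$ lies in its last row.

The box $\lambda'\setminus\lambda$ has lower content than $B$, so it is $(r+1,1)$. It follows that $\mu=(k^{r-1})$ and $\lambda'=(k^{r-1},k-1,1)$. As $k<N$, we have $r\ge2$. Then $\lambda'$ has a corner in $\mu$, a contradiction.

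*Step 3.* The vectors fixed so far span the orthogonal complement of the plane spanned by $p_N^0$ and $p_N^1$. So $U$ acts on that plane by an orthogonal matrix. The coefficients of $p_N^0$ in $Up_N^0$ and $Up_N^1$ form the vector $c(((N),\varnothing),\varnothing)$, so this matrix is a signed permutation. Apply the algebra automorphism that acts by it on the plane and fixes all other power sums. This completes the induction. ∎

## 2. Finite Linear and Unitary Groups

### 2.1. The Ring of Class Functions

We use the following results of [Gr], [LS] and [Ka]; see [Mac, Chapter IV] and [TV]. Deligne–Lusztig induction makes the class functions on all the $G_n$ into a commutative ring.

**(a)** For each $F$-orbit $C\subset\Xi$ there is a homomorphism $f\mapsto f[C]$ from $\Lambda$ to this ring. Here $p_j[C]$ is the Deligne–Lusztig character of $G_{j|C|}$ attached to a Coxeter torus and any $\xi\in C$. We have $\chi_{\boldsymbol\lambda}=\pm\prod_Cs_{\boldsymbol\lambda(C)}[C]$.

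**(b)** In the basis of characteristic functions $\mathbb 1_c$ of classes, the structure constants are products of Hall polynomials. There is one factor for each $F$-orbit of eigenvalues, evaluated at $(\epsilon q)^l$, where $l$ is the size of the orbit. The same substitution in the orders of automorphism groups gives $\epsilon^n|C_{G_n}(c)|$.

**(c)** Let $u$ be unipotent of Jordan type $\rho$. Then $\chi_{\boldsymbol\lambda}(u)=0$ unless $\rho\le\sum_\xi\boldsymbol\lambda(\xi)$ in the dominance order. In case of equality, $\pm\chi_{\boldsymbol\lambda}(u)$ is a power of $q$. This follows from the unitriangularity of the Kostka–Foulkes matrix.

### 2.2. A Kernel on $G_n\times G_{n'}$

**Lemma 2.1.** *The coefficient of $\chi_{\boldsymbol\lambda}\boxtimes\chi_{\boldsymbol\mu}$ in the function $(g,h)\mapsto(\epsilon q)^{\dim\ker(g\otimes h-1)}$ is zero unless $\boldsymbol\lambda$ and $\boldsymbol\mu$ agree outside $1$. In that case it is $\pm\sum_\nu\epsilon^{|\nu|}$. Here, with $\lambda=\boldsymbol\lambda(1)$ and $\mu=\boldsymbol\mu(1)$, the sum is over the partitions $\nu$ such that*
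$$\max(\lambda_{i+1},\mu_{i+1})\le\nu_i\le\min(\lambda_i,\mu_i)\quad\text{for all }i.\tag{2.1}$$

*Proof.* Let $1_n$ be the trivial character of $G_n$. We claim that
$$(\epsilon q)^{\dim\ker(g\otimes h-1)}=\sum_r\epsilon^r\sum_{c\subset G_r}|C_{G_r}(c)|\,(\mathbb 1_c\cdot1_{n-r})(g)\,(\mathbb 1_c\cdot1_{n'-r})(h^{-1}).$$
For $\epsilon=1$, this counts the homomorphisms between the $\mathbb F_q[T]$-modules defined by $g$ and $h^{-1}$, according to the class of the image. The identity factors into polynomial identities, one for each orbit of eigenvalues. By (b), it also holds for $\epsilon=-1$.

By orthogonality, the inner sum equals $\sum_{\chi\in\operatorname{Irr}G_r}(\chi\cdot1_{n-r})(g)\,(\chi\cdot1_{n'-r})(h)$. Now apply (a) and Pieri's rule. ∎

## 3. Generalised Deligne–Lusztig Induction

### 3.1. Induction on $D_n$

Let $\mathbf A\subset\mathbf G_n$ be an $F$-stable torus such that $\mathbf L^1=C_{\mathbf D_n}(\mathbf A)$ is non-empty. We call $\mathbf L^1$ a *Levi coset*, and put $\mathbf L=C_{\mathbf G_n}(\mathbf A)$. For a function $f$, put ${}^gf(x)=\omega(\det g)f(g^{-1}xg)$. Let $\mathcal C(L^1)$ be the space of functions on $L^1$ fixed by $L$ under this action, with inner product $|L|^{-1}\sum_xf(x)\overline{f'(x)}$. Write $\mathcal C_n=\mathcal C(D_n)$.

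Let $\sigma$ act on $\mathbf G_n\times\mathbf G_1$ by $(g,z)\mapsto(\sigma(g),z\det g)$. The semi-direct product $\hat{\mathbf G}_n$ is a central extension of $\mathbf G_n\rtimes\langle\sigma\rangle$ by $\mathbf G_1$. Evaluation at the elements $(g,1)\sigma$ identifies $\mathcal C_n$ with the class functions on the outer coset of $\hat G_n$ having central character $\omega$. Under this identification, $\tilde\chi$ is an extension of $\chi\boxtimes\omega$. In particular, the $\tilde\chi$ form an orthonormal basis of $\mathcal C_n$.

The theory of [DM], applied to $\hat{\mathbf G}_n$, gives $R=R_{\mathbf L^1}^{\mathbf D_n}:\mathcal C(L^1)\to\mathcal C_n$ and its adjoint ${}^*R$. For semi-simple $s$, let $\mathbf G_s$ and $\mathbf L_s$ be the connected centralisers. Put $d_sf(u)=f(su)$ for unipotent $u$ commuting with $s$. Such $u$ lie in the connected centraliser because $q$ is odd. The character formulas [DM, Proposition 2.6] read
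$$d_s\,{}^*Rf={}^*R_{\mathbf L_s}^{\mathbf G_s}d_sf,\tag{3.1}$$
$$d_sRf=\sum_{g\in G_n,\ s\in{}^gL^1}\frac{|({}^gL)_s|}{|L|\,|G_s|}\,R_{({}^g\mathbf L)_s}^{\mathbf G_s}d_s{}^gf.\tag{3.2}$$

The Mackey formula holds for connected reductive groups when $q>2$ [BM], so their induction is independent of the parabolic subgroup. By (3.1), $R$ is also independent of it, is transitive, and is compatible with direct sums. If $\mathbf M^1=C_{\mathbf D_n}(\mathbf A')$ is a second Levi coset, then
$${}^*R_{\mathbf L^1}^{\mathbf D_n}R_{\mathbf M^1}^{\mathbf D_n}f=\sum_{g\in L\backslash\mathcal S/M}R_{\mathbf L^1\cap{}^g\mathbf M^1}^{\mathbf L^1}\,{}^*R_{\mathbf L^1\cap{}^g\mathbf M^1}^{{}^g\mathbf M^1}\,{}^gf.\tag{3.3}$$
Here $\mathcal S$ consists of the $g\in G_n$ such that $\mathbf A$ commutes with ${}^g\mathbf A'$ and $\mathbf L^1\cap{}^g\mathbf M^1\ne\varnothing$.

Formula (3.3) is a case of Cía's theorem [Ci]. To check it, apply $d_s$ and use (3.1), (3.2) and the Mackey formula in $\mathbf G_s$. Both sides become
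$$\sum_{g\in\mathcal S,\ s\in{}^gM^1}\frac{|(L\cap{}^gM)_s|}{|M|\,|L_s|}\,R^{\mathbf L_s}_{(\mathbf L\cap{}^g\mathbf M)_s}{}^*R^{({}^g\mathbf M)_s}_{(\mathbf L\cap{}^g\mathbf M)_s}d_s{}^gf.$$
The same statements hold with a Levi coset in place of $\mathbf D_n$.

**Lemma 3.1.** *Suppose that $f\in\mathcal C(L^1)$ comes from a character of the inverse image of $L\sqcup L^1$ in $\hat G_n$, and let $f_0$ be the restriction of that character to $L$. Then $\langle Rf,\tilde\chi\rangle$ is an integer with the same parity as $\langle R_{\mathbf L}^{\mathbf G_n}f_0,\chi\rangle$.*

*Proof.* Induction preserves virtual characters and commutes with restriction to identity components [DM, Corollaire 2.4]. The two numbers are therefore the difference and the sum of the multiplicities of the two extensions of $\chi\boxtimes\omega$. ∎

### 3.2. Tori

A transitive datum is, as a $\Gamma$-set, either $\Gamma/\langle F^r\rangle$ or $\Gamma/\langle F^r*\rangle$. The group $A_I$ is then cyclic, of order $q^r-\epsilon^r$ or $q^r+\epsilon^r$ respectively. The stabilisers are infinite cyclic, so $I$ has a unique transitive covering $I^{(j)}$ of each degree $j$. This gives the list in the Introduction, with
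$$I(O,k)=O^{(k)},\qquad I(O,k,e)^{(j)}=I(O,kj,e^j).$$
A transitive datum over $O$ has $|I|/|O|$ automorphisms.

Any $t\in T_I^1$ acts on $\mathbf T_I$ by $y\mapsto(y_{i^*}^{-1})_i$. Hence $\theta_I(y)=\omega(\det y)\theta_I(tyt^{-1})$, and every character with this property comes from a datum on the same $\Gamma$-set. The alternating elements of $\mathbf T_I^1$ form one $\mathbf T_I$-orbit, with connected stabiliser $\mathbf A_I$. The rational ones thus form one $T_I$-orbit, and $\tilde\theta_I$ is well defined.

Choose an alternating $t_0\in T_I^1$ with Pfaffian 1. Its lift to $\hat G_{|I|}$ has square $(-1,1)$, and
$$\theta_I(-1)=\pi(-t_0)/\pi(t_0)=\omega(-1)^{|I|/2}=\pi(t_0)^2.$$
So $\tilde\theta_I$ comes from a linear character extending $\theta_I\boxtimes\omega$. For a fixed $\Gamma$-set, the $\tilde\theta_I$ form an orthonormal basis of $\mathcal C(T_I^1)$.

We have $-(yt_0)^2=(y_i/y_{i^*})_i$. The homomorphism on the right has connected kernel, so $t\mapsto t^2$ maps $T_I^1$ onto $A_I$. If $\omega=1$, then
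$$\tilde\theta_I(t)=\vartheta_I(-t^2),\tag{3.4}$$
where $\vartheta_I\in\operatorname{Irr}(A_I)=(X(\mathbf A_I)\otimes\Xi)^F$ is the element $\sum_{i\in I/*}y_i\otimes\xi_i$.

### 3.3. The Heisenberg Relations

Define $P_I:\mathcal C_n\to\mathcal C_{n+|I|}$ by $P_If=R(\tilde\theta_I\boxtimes f)$, and let $P_I^*$ be its adjoint.

**Proposition 3.2.** *We have $P_IP_J=P_{I\sqcup J}=P_JP_I$. If $I$ and $J$ are transitive, then*
$$P_I^*P_J-P_JP_I^*=|\operatorname{Isom}(I,J)|.$$

*Proof.* The first assertion follows from transitivity and the multiplicativity of $\pi$. Exchanging blocks of even size has determinant 1, so it introduces no sign.

For the second, apply (3.3) with $\mathbf A=\mathbf A_I$ and $\mathbf A'=\mathbf A_J$, and let $g\in\mathcal S$. The non-zero weight spaces of $\mathbf A_I$ are lines indexed by $I$, and ${}^g\mathbf A_J$ preserves them. The lines on which it acts non-trivially form an $F$-stable subset of $I$. This subset is also $*$-stable, since an element of $\mathbf D_n$ centralises both tori. It is therefore empty or all of $I$. The same holds with $I$ and $J$ exchanged.

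In the empty case, ${}^g\mathbf A_J$ lies in the factor complementary to $\mathbf T_I$. By Lang's theorem, such $g$ form a single double coset when they exist. Their contribution is $P_JP_I^*$.

In the other case, ${}^g\mathbf A_J=\mathbf A_I$, and the double cosets correspond to the isomorphisms of $\Gamma$-sets $J\to I$. Each contributes $\langle{}^g\tilde\theta_J,\tilde\theta_I\rangle$. As ${}^g\pi=\pi$, this is 1 for an isomorphism of data and 0 otherwise. ∎

**Proposition 3.3.** *Let $I$ be transitive over $O$, and put $j=|I|/|O|$. Then $\langle P_I\tilde\chi_{\boldsymbol\mu},\tilde\chi_{\boldsymbol\lambda}\rangle=\pm1$ if the labels agree outside $O$ and $\boldsymbol\lambda(O)/\boldsymbol\mu(O)$ is a $j$-ribbon. It is $0$ otherwise.*

*Proof.* Let $Q$ be the operator on the span of the stable labels that acts on the partition at $O$ as $p_j$ acts on Schur functions. Its entries are $0$ or $\pm1$, and $Q^*Q-QQ^*=j$.

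The Deligne–Lusztig character of $\theta_I$ is $p_j[C]p_j[C^*]$ if $O$ is a union of two $F$-orbits $C$ and $C^*$. Otherwise it is $p_j[O]$ or $p_{j/2}[O]^2$. We have $p_{j/2}^2\equiv p_j$. By Lemma 3.1, the entries of $P_I$ are therefore integers congruent to those of $Q$. So each is at least as large in absolute value as the corresponding entry of $Q$.

Let $N_n$ be the sum of the squares of the entries of $P_I$ on $\mathcal C_n$. Taking traces in Proposition 3.2 gives
$$N_n=N_{n-|I|}+j\dim\mathcal C_n,$$
with $N_n=0$ for $n<0$. The corresponding sums for $Q$ satisfy the same recursion. All the inequalities are therefore equalities. ∎

Call a stable label $\boldsymbol\mu$ *minimal at $O$* if $\boldsymbol\mu(O)$ is empty ($O$ generic) or a 2-core ($O$ special). Call it *minimal* if this holds for every $O$. If $\boldsymbol\mu$ is minimal at $O$, let $\mathcal F(\boldsymbol\mu,O)$ be the real span of the $\tilde\chi_{\boldsymbol\lambda}$ with $\boldsymbol\lambda=\boldsymbol\mu$ outside $O$, requiring the same 2-core at $O$ when $O$ is special.

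**Corollary 3.4.** *Applying the monomials in the $P_I$, for $I$ transitive over $O$, to $\tilde\chi_{\boldsymbol\mu}$ gives an orthogonal basis of $\mathcal F(\boldsymbol\mu,O)$. The common kernel of the $P_I^*$, for all transitive $I$, is spanned by the $\tilde\chi_{\boldsymbol\mu}$ with $\boldsymbol\mu$ minimal.*

*Proof.* By Proposition 3.3, these vectors lie in $\mathcal F(\boldsymbol\mu,O)$, and the $P_I^*$ over $O$ kill $\tilde\chi_{\boldsymbol\mu}$. By Proposition 3.2, they are orthogonal and non-zero. In each degree their number is the dimension, since both are counted by partitions or both by pairs of partitions. The common kernel of the $P_I^*$ over $O$ is thus spanned by the labels minimal at $O$. Intersecting over all $O$ gives the second assertion. ∎

For transitive $I$, let $H_{I,k}$ be the image of $h_k$ under $p_j\mapsto P_{I^{(j)}}$.

**Lemma 3.5.** *The matrix of $H_{I,k}$ is integral. Modulo 2, it acts on the partition at $O$ as $h_k$ if $I=O$ is generic, and as $h_k^2$ if $I=I(O,1,e)$.*

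*Proof.* Embed $\mathbf A_I$ diagonally in $\mathbf G_{k|I|}$. Let $\mathbf M\cong\mathbf G_k^I$ and $\mathbf M^1$ be its centralisers. Let $\theta$ be the composite of $\theta_I$ with the blockwise determinant. As in §3.2, the formula $\tilde\theta(yt)=\theta(y)\pi(t)$, for alternating $t$, defines an extension.

The classes of $F$-stable maximal tori of $C_{\mathbf M}(t)\cong\mathbf G_k^{I/*}$ are indexed by the partitions $\rho$ of $k$. Their centralisers are the tori of the data $I_\rho=\bigsqcup_iI^{(\rho_i)}$, and $\tilde\theta$ restricts to $\tilde\theta_{I_\rho}$. Let $r_\rho$ be the induction of $\tilde\theta_{I_\rho}$ to $\mathbf M^1$.

In a connected group, ${}^*R$ sends the trivial character to the trivial character. So $\langle r_\rho,\tilde\theta\rangle=1$ by (3.1). By (3.3), the $r_\rho$ are orthogonal, and $\|r_\rho\|^2$ is the number $z_\rho$ of automorphisms of the covering $I_\rho\to I$. Since $\sum_\rho z_\rho^{-1}=1$, we obtain $\tilde\theta=\sum_\rho z_\rho^{-1}r_\rho$.

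Thus $H_{I,k}f=R(\tilde\theta\boxtimes f)$, and Lemma 3.1 applies. By §2.1(a), the induction of $\theta$ is $h_k[C]h_k[C^*]$ or $h_k[O]$ in the generic case. In the special case it is $h_k[O]^2$ or $(h_k\circ p_2)[O]$, and the plethysm $h_k\circ p_2$ is congruent to $h_k^2$. ∎

## 4. Cuspidal Functions

Until §4.4 we take $\omega=1$.

### 4.1. The Weil Representation

Give $\mathbf V=\mathbb F^N\oplus\mathbb F^N$ its standard symplectic form. Let $g\in\mathbf G_N$ act by $(v,v')\mapsto(gv,\sigma(g)v')$, and put $\mathsf j(v,v')=(v',-v)$. Then $\mathsf j$ induces $\sigma$ on $\mathbf G_N$, and $\mathsf j^2=-1$. Equip $\mathbf V$ with the Frobenius $F_q$ if $\epsilon=1$, and $\mathsf jF_q$ if $\epsilon=-1$. Both $G_N$ and $\mathsf j$ then lie in $\mathrm{Sp}(V)$.

Let $\Omega$ be a Weil character of $\mathrm{Sp}(V)$. We need the following facts from [Ge] and [Th], in which $l=\dim\ker(g-1)$.

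- $\Omega$ is multiplicative on orthogonal sums, and $|\Omega(g)|^2=q^l$.
- Conjugating $g$ by a similitude with non-square multiplier multiplies $\Omega(g)$ by $(-1)^l$.
- If $l=0$, then $\Omega(g)$ is the quadratic character of $\mathbb F_q^\times$ evaluated at $(-1)^N\det(g-1)$.
- For $g\in G_N$, we have $\Omega(g)=\epsilon^N\eta(\det g)(\epsilon q)^{l/2}$.

For $x=g\sigma\in D_N$, put $\Psi(x)=\eta(\det g)\Omega(g\mathsf j)$ and $\kappa(x)=\dim\ker(1+x^2)$, the kernel being taken in $\mathbb F^N$.

**Lemma 4.1.** *$\Psi$ is a class function, and $\Psi(x\oplus x')=\Psi(x)\Psi(x')$. For $z\in Z$,*
$$|\Psi(x)|^2=q^{\kappa(x)},\qquad\Psi(zx)=\eta(z)^{N+\kappa(x)}\Psi(x).$$
*If $N$ is even and $\kappa(x)=0$, then $\Psi(x)=\eta(\det x)\big(\frac{\det(1+x^2)}q\big)$.*

*Proof.* A block computation gives $\dim\ker(g\mathsf j-1)=\kappa(x)$ and $\det(1-g\mathsf j)=\det(1+x^2)$. Only the formula for $\Psi(zx)$ needs further argument.

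The scalar matrix $c=\sqrt z\in\mathbf G_N$ conjugates $g\mathsf j$ to $zg\mathsf j$, and $F(c)=\eta(z)c$. Multiply $c$ by a homothety $t$ of $\mathbf V$ with $t^{q-1}=\eta(z)$. The result is a rational similitude. Its multiplier $t^2$ is a square in $\mathbb F_q$ exactly when $\eta(z)=1$. ∎

### 4.2. The Correspondence on the Outer Cosets

Expand the function $\Psi(x\otimes y)$ on $D_n\times D_{n'}$ as $\sum c_{\boldsymbol\lambda\boldsymbol\mu}\tilde\chi_{\boldsymbol\lambda}(x)\tilde\chi_{\boldsymbol\mu}(y)$.

**Proposition 4.2.** *We have $|c_{\boldsymbol\lambda\boldsymbol\mu}|=1$ if the labels agree outside $1$ and (2.1) has an odd number of solutions. Otherwise $c_{\boldsymbol\lambda\boldsymbol\mu}=0$.*

*Proof.* Put $K=G_n\times G_{n'}$ and $N=nn'$. The multiplicities of the character $\eta\Omega$ of $K$ are the absolute values of the coefficients in Lemma 2.1. The number $c_{\boldsymbol\lambda\boldsymbol\mu}$ is the trace of the operator induced by $\mathsf j$ on a multiplicity space, and the square of that operator is a scalar $\pm1$. So $|c_{\boldsymbol\lambda\boldsymbol\mu}|$ is an integer, at most the multiplicity and of the same parity.

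For $\epsilon=-1$, the sum in Lemma 2.1 is a product of alternating sums over intervals. The multiplicity is then 0 or 1, which proves the assertion. For $\epsilon=1$, the asserted values are lower bounds. It remains to show that $\sum|c_{\boldsymbol\lambda\boldsymbol\mu}|^2$ is independent of $\epsilon$.

This sum is the average number of fixed points on $V$ of an element of $K\mathsf j$, that is, the number of $\mathsf j$-stable $K$-orbits. A point of $\mathbf V$ is a pair of linear maps in opposite directions between $\mathbb F^n$ and the dual of $\mathbb F^{n'}$. Its stabiliser in $\mathbf G_n\times\mathbf G_{n'}$ is the unit group of an algebra, hence connected. By Lang's theorem, the sum counts the geometric orbits stable under both $\mathsf j$ and $F_q$. This does not involve $\epsilon$. ∎

Write $\tilde\chi_{(\lambda,\mu)}$ for the label equal to $\lambda$ at $1$, equal to $\mu$ at $\eta$, and empty elsewhere. Put $\delta_{-1}=\varnothing$.

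**Corollary 4.3.** *Let $a,b,k\ge0$, $m=|\delta_a|+|\delta_b|$ and $n'=m-a$. The function*
$$\Phi_k(x)=|G_{n'}|^{-1}\sum_{y\in D_{n'}}\Psi(x\otimes y)\,\overline{\tilde\chi_{(\delta_{a-1},\delta_b)}(y)}\qquad(x\in D_{m+2k})$$
*equals $\tilde\chi_{(\delta_a+(2k),\delta_b)}$ up to a scalar of absolute value 1.*

*Proof.* For $\mu=\delta_{a-1}$, each interval in (2.1) has at most two elements. The number of solutions is odd exactly when all the intervals are singletons. In that case $\lambda_{i+1}\le\mu_i$ for all $i$, so $\lambda_1\ge a+2k\ge\mu_1$. Whenever $\lambda_i\ge\mu_i$, the singleton condition forces $\lambda_{i+1}=\mu_i$. By induction, $\lambda=\delta_a+(2k)$. This partition does give exactly one solution. ∎

### 4.3. The Minimal Labels for $\omega=1$

Let $[c]$ be the set of positive integers among $c,c-2,c-4,\dots$. Then
$$S(a,b)=[a+b]\sqcup[\,|a-b|-1\,],\qquad|S(a,b)|=\max(a,b).\tag{4.1}$$
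The semi-simple part of $x(z)$ has a centraliser of type $\mathrm{Sp}\times\mathrm O$, and its unipotent part has distinct Jordan blocks. By [SS], the centraliser of $x(z)$ is $\{\pm1\}^S$ extended by a connected unipotent group. The dimension of the latter is $d=d_{a+b}+d_{|a-b|-1}$, where
$$d_{2h}=\frac{h(h+1)(2h+1)}6,\qquad d_{2h-1}=\frac{h^3-h}3.$$
Multiplying a block by a non-square of $Z$ twists it by $-1$, as in the proof of Lemma 4.1. So the $x(z)$ represent the $2^{|S|}$ rational classes, each with centraliser of order $2^{|S|}q^d$. In particular, $\phi_{a,b}$ has norm 1. Direct summation gives
$$\sum_{r\in[c],\,r'\in[c-1]}\min(r,r')=d_c+d_{c-1},\qquad d\equiv\sum_{r\in S\text{ even}}r/2.\tag{4.2}$$

**Proposition 4.4.** *We have $\tilde\chi_{(\delta_a,\delta_b)}=\pm\phi_{a,b}$.*

*Proof.* We first prove proportionality by induction on $a+b$. The case $a=b=0$ is trivial. Multiplication by $\eta$ exchanges $a$ and $b$ on both sides, up to sign, so we may assume that $a\ge1$. Put $S'=S(a-1,b)$ and $n'=m-a$.

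The number $\kappa(x_r\otimes x_{r'})$ is $\min(r,r')$ if $r+r'$ is odd, and is $0$ otherwise. By (4.1), the two strings making up $S$ are paired with those of $S'$, with indices differing by one. Lemma 4.1 and (4.2) give
$$\Psi(x(z)\otimes x(z'))=c\prod_{r\in S}\eta(z_r)^{e_r}\prod_{r'\in S'}\eta(z'_{r'})^{e'_{r'}},\qquad|c|^2=q^{d(a,b)+d(a-1,b)}.$$
Here
$$e_r=rn'+\sum_{r'\in S',\ r+r'\text{ odd}}\min(r,r'),$$
and $e'_{r'}$ is defined symmetrically.

For even $r$, there are $r/2$ odd elements of $S'$ below $r$. For odd $r$, there are $(r-1)/2$ even elements of $S'$ below $r$, and $n'$ has the parity of the number of odd elements of $S'$. In both cases, and by symmetry,
$$e_r\equiv\lfloor r/2\rfloor+r\max(a-1,b),\qquad e'_{r'}\equiv\lfloor r'/2\rfloor+r'\max(a,b).$$
The second exponent is that of $\phi_{a-1,b}$. The first has the parity of that of $\phi_{a,b}$. Indeed, $\max(a-1,b)\equiv\max(a+1,b)$ unless $a=b$, and in that case every $r$ is even.

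By induction, the terms in the sum defining $\Phi_0(x(z))$ are therefore constant on the support of $\phi_{a-1,b}$. Summing gives $\Phi_0(x(z))=c'\phi_{a,b}(x(z))$, with $|c'|=1$. Both functions have norm 1, so $\Phi_0$ vanishes on all other classes. Corollary 4.3 now gives proportionality.

To see that the scalar is real, it suffices to check that $\phi_{a,b}(x^{-1})=\overline{\phi_{a,b}(x)}$. For odd $r$, the two rational classes of $x_r$ are distinguished by $\eta\circ\det$, so inversion preserves them.

For even $r$, write $x_r=su$, so that $x_r^{-1}=-su^{-1}$. Inverting the regular unipotent $u\in\mathrm{Sp}_r(q)$ changes its class exactly when $q\equiv-1\pmod4$. The scalar $-1$ changes the class exactly when $q\equiv-\epsilon\pmod4$. So inversion exchanges the two classes exactly when $\epsilon=-1$. By (4.2), it multiplies $\phi_{a,b}$ by $\epsilon^d$, as does complex conjugation. ∎

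### 4.4. The Minimal Labels for $\omega\ne1$

**Proposition 4.5.** *If $\omega\neq1$ and $\boldsymbol\mu$ is the minimal label with 2-core $\delta_a$, then $\tilde\chi_{\boldsymbol\mu}=\pm\pi\phi_{a,a}$.*

*Proof.* By Corollary 3.4 and Proposition 4.4 for the trivial $\omega$, the restriction ${}^*R\phi_{a,a}$ to every $\mathbf T_I^1\oplus\mathbf D_{m-|I|}$, with $I$ transitive, is zero. By (3.1), the same holds for $\pi\phi_{a,a}$, since $\pi$ depends only on the semi-simple part. There is only one minimal label of size $a(a+1)$, so the two functions are proportional by Corollary 3.4.

Both have norm 1, and both satisfy $\overline{f(x)}=\omega(\det x)^{-1}f(x^{-1})$. For $\tilde\chi$ this follows from its definition. For the factor $\pi$ it follows from $\operatorname{Pf}(x_s^{-1})=(-1)^{m/2}\operatorname{Pf}(x_s)$. The scalar is therefore $\pm1$. ∎

## 5. Extensions of Stable Characters

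Fix a minimal label $\boldsymbol\mu$ of size $m$, and let $\phi=\pm\tilde\chi_{\boldsymbol\mu}$ be the function found in Section 4.

### 5.1. Generic Orbits

**Proposition 5.1.** *Let $O$ be generic, and let $p_k\in\Lambda$ act as $P_{I(O,k)}$. Then $s_\nu\phi=\pm\tilde\chi_{\boldsymbol\lambda}$, where $\boldsymbol\lambda(O)=\nu$ and $\boldsymbol\lambda=\boldsymbol\mu$ elsewhere.*

*Proof.* The function $s_\nu\phi$ has norm 1 by Proposition 3.2. By the Jacobi–Trudi formula and Lemma 3.5, its coefficients are integers, and its coefficient on $\tilde\chi_{\boldsymbol\lambda}$ is odd. ∎

### 5.2. Special Orbits

Let $O$ be special, with $\boldsymbol\mu(O)=\delta_a$. Write $P_{k,e}=P_{I(O,k,e)}$ and $\gamma=(-1)^{m-a}$.

**Proposition 5.2.** *Let $p_k^0+p_k^1$ act as $P_{k,+}$, and let $p_k^0-p_k^1$ act as $\gamma P_{k,-}$. Then $s_{(\alpha,\beta)}\phi=\pm\tilde\chi_{\boldsymbol\lambda}$, where $\boldsymbol\lambda(O)$ has core $\delta_a$ and quotient $(\alpha,\beta)$, and $\boldsymbol\lambda=\boldsymbol\mu$ elsewhere.*

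*Proof.* By §3.3 and Lemma 1.1, we can identify $\mathcal F(\boldsymbol\mu,O)$ isometrically with $\Lambda\otimes\Lambda$ so that $\phi=1$, $\tilde\chi_{\boldsymbol\lambda}=\pm s_{(\alpha,\beta)}$, and
$$P_{k,+}=c_k^0p_k^0+c_k^1p_k^1,\qquad P_{k,-}=\gamma_k(c_k^0p_k^0-c_k^1p_k^1)$$
for some signs $c_k^i$ and $\gamma_k$. The automorphism $p_k\mapsto(-1)^kp_k$ of $\Lambda$ changes Schur functions only by signs. So we may assume that $c_1^0=c_1^1=1$.

*Step 1. All $c_k^i$ are 1.* Let $k\ge2$, and assume this for smaller indices. Then
$$H_{I(O,1,+),k}\,\phi=\sum_{i+j=k}h_i\otimes h_j+\frac{c_k^0-1}k\,p_k^0+\frac{c_k^1-1}k\,p_k^1.$$
Its coefficient on $s_{((k),\varnothing)}$ is $1+(c_k^0-1)/k$, and its coefficient on $s_{(\varnothing,(1^k))}$ is $\pm(c_k^1-1)/k$. By Pieri's rule, $h_k^2s_{\delta_a}$ contains $s_{\delta_a+(2k)}$ once and does not contain $s_{\delta_a\cup(1^{2k})}$. By Lemma 3.5, the first coefficient is an odd integer and the second is an even integer. This forces $c_k^0=c_k^1=1$.

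*Step 2. If $\omega=1$, then $\gamma_k=\gamma$.* Multiplication by $\eta$ exchanges the two special orbits and their operators. So we may take $O=\{1\}$.

First let $k\ge2$ and $I=I(O,k,e)$. Choose $t\in T_I^1$ such that $t^2$ generates $A_I$. The eigenvalues of $t^2$ are $\zeta^{\pm q^i}$ for $0\le i<k$, with $\zeta$ of order $q^k-e$. Since $q^{k-1}+1<q^k-1$, they are distinct and different from $\pm1$.

Let $x$ be in the support of $\phi$. The connected centraliser of $(t\oplus x)_s$ lies in $\mathbf T_I\times\mathbf G_m$, so (3.1) shows that ${}^*R$ preserves values at $t\oplus x$. Put $f=s_{((k),\varnothing)}$. By Proposition 3.3, only the trivial character of $T_I$ contributes to ${}^*Rf$. Hence
$$f(t\oplus x)=(P_{k,e}^*f)(x)=\begin{cases}\phi(x)&\text{if }e=1,\\ \gamma_k\phi(x)&\text{if }e=-1.\end{cases}\tag{5.1}$$

We compute the same values from Corollary 4.3. Let $\eta_A$ be the character of order 2 of $A_I$. Formula (3.4), with all $\xi_i=\eta$, gives $\eta(\det t)=\eta_A(-t^2)$. The number $\det(1+t^2)$ is the norm from $\mathbb F_{q^k}$ of $(\zeta^{1/2}+\zeta^{-1/2})^2$. The $q^k$-th power map multiplies $\zeta^{1/2}+\zeta^{-1/2}$ by $\eta_A(t^2)$. So the quadratic character of $\det(1+t^2)$ is $\eta_A(t^2)$.

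If $y$ lies in the support of $\tilde\chi_{(\delta_{a-1},\delta_b)}$, then $y^2$ has eigenvalues $\pm1$, and $-1$ has even multiplicity. Since $\det(1-t^2)\in\mathbb F_q^\times$, Lemma 4.1 gives $\Psi(t\otimes y)=\eta_A(-1)^{m-a}$. Therefore
$$\Phi_k(t\oplus x)=(-1)^{(m-a)(q^k-e)/2}\,\Phi_0(x).$$
As $\Phi_k$ is a non-zero multiple of $f$, comparison with (5.1) for the two values of $e$ gives $\gamma_k=\gamma$.

For $k=1$, use
$$H_{I(O,1,-),3}=\tfrac16P_{1,-}^3+\tfrac12P_{2,+}P_{1,-}+\tfrac13P_{3,-}.$$
Applied to $\phi$, this has coefficient $(2\gamma_1+\gamma_3)/3$ on $s_{((3),\varnothing)}$. That number is an integer by Lemma 3.5, so $\gamma_1=\gamma_3=\gamma$.

*Step 3. If $\omega\ne1$, then $\gamma_k=\gamma$.* Suppose not, and take the least $k$ with $\gamma_k\neq\gamma$. Choose $x=su\in D_{m+4k}$, with $s$ alternating of Pfaffian 1 and $u$ of Jordan type $2\delta_a+(4k)$. Both $s$ and its lift to $\hat G_{m+4k}$ have order 4.

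Apply the case already proved to $\phi_{a,a}$ and the orbit $\{1\}$, for which $\gamma$ has the same value. For $g\in\Lambda\otimes\Lambda$ of degree $2k$, put $\ell(g)=(g\,\phi_{a,a})(x)$, using that action. By (0.1) and §2.1(c), $\ell(s_{(\alpha,\beta)})$ is congruent to 1 if $(\alpha,\beta)=((2k),\varnothing)$, and to 0 otherwise. So, for integral $g$, the number $\ell(g)$ is congruent to the value of $g$ at the alphabets $(\{1\},\varnothing)$. In particular,
$$\ell((h_k\circ p_2)\otimes1)\equiv1,\qquad\ell(p_{2k}^0-p_{2k}^1)\equiv1.\tag{5.2}$$

On $\Sigma$, every $\tilde\theta_I$ equals $\pi$. By (3.2), a monomial in the $P_{j,e}$ applied to $\pi\phi_{a,a}$ agrees on $\Sigma$ with $\pi$ times the same monomial in the $P_{I(\{1\},2j,e)}$ applied to $\phi_{a,a}$. Under this substitution, $p_j^0$ becomes $p_{2j}^0$ if $\gamma_j=\gamma$, and $p_{2j}^1$ otherwise. For $\boldsymbol\lambda(O)=\delta_a+(2k)$, we obtain
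$$\pm\tilde\chi_{\boldsymbol\lambda}(x)=\pi(x)\,\ell\Big((h_k\circ p_2)\otimes1-\frac{p_{2k}^0-p_{2k}^1}k\Big).$$
The left side is congruent to 1 by (0.1) and §2.1(c), and $\pi(x)\equiv1$. Multiplying by $k$ and using (5.2) gives $k\equiv k-1$, which is absurd. ∎

## 6. The Formula

### 6.1. Proof of the Main Theorem

Let $\boldsymbol\mu$ be the minimal label with the same 2-cores as $\boldsymbol\lambda$ at the special orbits. For each $O$, let $K_O$ be the operator attached to $\boldsymbol\lambda(O)$ by Proposition 5.1 or 5.2. By Frobenius' formula, (1.1) and transitivity, the sum in the Main Theorem, divided by $|W|$, is $f=\prod_OK_O\,\phi$. The exchange of $\alpha_O$ and $\beta_O$ accounts for $\gamma=-1$.

Fix $O$. Since the operators commute, we may apply $K_O$ first. This gives a single basis function, up to sign, with partition $\boldsymbol\lambda(O)$ at $O$. By Proposition 3.3, the other operators do not change that partition. As this holds for every $O$, the function $f$ is a multiple of $\tilde\chi_{\boldsymbol\lambda}$. The multiple is real because the $K_O$ have real matrices. Finally, $f$ has norm 1 by Proposition 3.2. ∎

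### 6.2. Proof of Theorem B

Since $G_n/H$ is cyclic, $\chi|_H$ is multiplicity-free. The stabiliser of $\chi$ in $\operatorname{Irr}(G_n/H)$ is generated by some $\tau$ of order $r$, and $G_n/\ker\tau$ permutes the constituents simply transitively. The character $\chi\circ\sigma={}^x\chi$ also lies over $\psi$, so $\omega$ exists.

Write $x=g\sigma$, and let $E_i$ be the operator attached to $\omega_i$. Put $B_i=\omega_i(\det x)^{-1/2}\varrho(g)E_i$. Then
$$B_i^2=\varrho(x^2),\qquad B_i\varrho(h)B_i^{-1}=\omega_i(\det h)\varrho(xhx^{-1})\quad(h\in G_n).$$
So $B_i$ extends $\varrho|_H$ to $H\sqcup Hx$, with character $f_i$ on $Hx$. Only the constituents fixed by $x$ contribute to $f_i$, and $x$ sends ${}^h\psi$ to ${}^{h^{-1}}\psi$. This proves (1).

Let $r$ be even. The fixed constituents are $\psi$ and $\psi'={}^h\psi$, where $\tau(\det h)=-1$. Hence each $f_i$ has the form $\pm\tilde\psi\pm\tilde\psi'$, where the tildes denote extensions. The operator $B_0^{-1}B_1$ commutes with $\varrho(H)$ and anticommutes with $\varrho(h)$. It therefore acts on the two constituents by opposite scalars. So the functions $\frac12(f_0\pm f_1)$ are, up to sign and order, $\tilde\psi$ and $\tilde\psi'$.

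It remains to tell them apart. Since $\eta=\tau^{r/2}$ fixes $\chi$, all parts of $\sum_\xi\boldsymbol\lambda(\xi)$ are even. So $D_n$ contains an element $y=su$ of the stated form. Apply the construction of $B_0$ to $y$. By (0.1) and §2.1(c), the resulting character is congruent to 1 at $y$, so $y$ fixes some constituent.

Since $x$ also fixes one, $yx^{-1}$ is a square in $G_n/\ker\tau$. Hence $\det y/\det x$ is a square in $Z$, and after conjugation we may assume that $y\in Hx$. Then $\tilde\psi(y)+\tilde\psi'(y)\equiv f_0(y)\equiv1$. By (0.1), $\tilde\psi(y)\equiv\psi(u)$, so $\tilde\psi'(y)\not\equiv\psi(u)$. ∎

### 6.3. Proof of Theorem C

For $x\in D_n^+$, choose $g\in\mathbf G_n$ with $g^{-1}\cdot\sigma\cdot F_q(g)=x$, and put $x'=gxg^{-1}$. This is a bijection on classes that preserves centralisers; see [GV, §2], where it is composed with inversion. It induces an isometry of class functions and is compatible with $\oplus$.

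The component group of $C_{\mathbf G_n}(x)$ is a 2-group, so the unipotent part of $x$ lies in the identity component. By Lang's theorem, we obtain the same class by requiring $g^{-1}\cdot\sigma\cdot F_q(g)=x_s$. Conjugation by such a $g$ is an $\mathbb F_q$-isomorphism between the centralisers of $x_s$ and $x'_s$.

Replacing $F$ by $F*$ turns a datum $I$ for $\epsilon=1$ into a datum $I'$ for $\epsilon=-1$, with the same $\mathbf A_I$ and $\vartheta_I$. If $x\in T_I^1\oplus D^+_{n-|I|}$, we can choose $g$ block diagonal and carrying $\mathbf A_I$ to $\mathbf A_{I'}$ by this identification. By (3.1) and (3.4), the isometry intertwines $P_I^*$ with $P_{I'}^*$, and hence $P_I$ with $P_{I'}$. It matches the two rational classes of each $x_r$, so it sends $q^{-d/2}\phi^+_{a,b}$ to $\pm(-q)^{-d/2}\phi^-_{a,b}$. The first assertion now follows from the Main Theorem.

The functions $\tilde\chi^+$ are real [Go], so $\tilde\chi^-_{\boldsymbol\lambda}$ is real exactly when $d$ is even. The sum of the degrees of $G_n^-$ equals its number of symmetric elements [TV], so every $\sigma$-twisted indicator is 1. If $\chi^-_{\boldsymbol\lambda}$ has indicator $\nu$, its extensions therefore have indicator $(\nu+1)/2$. They are real exactly when $\nu=1$. ∎

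## 7. Examples

**7.1.** Let $n=2$ and $\omega=1$. The label $((1),(1))$ is minimal, with $S=\{2\}$ and $d=1$. Its extension takes the values $\pm\sqrt{\epsilon q}$ on the two classes of $x_2$ and vanishes elsewhere. For $\epsilon=1$, this agrees with the table in [Sh].

**7.2.** Let $n=3$, $\omega=1$ and $\boldsymbol\lambda=((2),(1))$. Here $m=1$, $a=0$ and $\phi=\pm\eta$. For the orbit $\{1\}$, the formula gives
$$\tilde\chi_{\boldsymbol\lambda}=\pm\tfrac12(P_{1,+}-P_{1,-})\eta.$$
Its absolute value is 1 on symmetric elements, and $q$ on semi-simple elements with centraliser $\mathrm{Sp}_2\times\mathrm O_1$. This also agrees with [Sh], and it now holds for $q=3$ and for the unitary group.

**7.3.** Let $n=4$. Choose $\xi$ with $F\xi=\eta\xi$, and put $\boldsymbol\lambda(\xi)=\boldsymbol\lambda(\eta\xi)=(2)$. The restriction of $\chi_{\boldsymbol\lambda}$ to $\mathrm{SL}_4^\epsilon(q)$ has two constituents, each of degree $\frac12(q-\epsilon)(q^3-\epsilon)$. The orbit $\{\xi,\eta\xi\}$ is special for $\omega_0=\xi^2$ and generic for $\omega_1=\eta\xi^2$.

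Let $s$ be alternating. By (3.2), $R\tilde\theta_I(s)$ is $\pi(s)$ times the degree of the Deligne–Lusztig character of $\mathrm{Sp}_4(q)$ attached to $\mathbf A_I$. Hence
$$|f_0(s)|=\tfrac12\big|(1-q^4)+(q^2-1)^2\big|=q^2-1,$$
$$|f_1(s)|=\tfrac12\big|(q-\epsilon)^2(q^2+1)+(1-q^4)\big|=(q-\epsilon)(q^2+1).$$
By Theorem B, the extensions of the two constituents have absolute values
$$\tfrac12\big((q-\epsilon)(q^2+1)\pm(q^2-1)\big)$$
at $s$. For these two characters of $\mathrm{SL}_4(3)$, of degree 26, the absolute values are 14 and 6.
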